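# Conductance of Interacting Wires with Arbitrary Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro-Alvaredo and Fring found that the Kubo and the Landauer formula give the same conductance plateaux for a free Fermion with defects. We prove the equivalence of the two descriptions for every translation invariant quantum chain with finite range interactions, every local defect and every positive temperature. Neither integrability nor weak coupling is assumed. We construct a bounded self-adjoint velocity operator on the space of all extensive conserved charges of the wire, and show that the defect scatters these charges by a contraction. Every zero frequency limit point of the Kubo conductance is given by a Landauer formula built from these two operators. It follows that no defect can raise the conductance above that of the clean wire, that movable defects leave it unchanged, and that junctions of different wires obey a universal bound.

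In [1] the DC conductance of a free Fermion with defects was computed from the Kubo formula and from the Landauer formula, and the two results were found to agree in the massless limit. The massive and temperature dependent case was left open. The comparison was confined to free wires, because in that framework a defect can reflect and transmit at once only if the bulk scattering matrix is $\pm1$.

For non-interacting particles the equivalence goes back to [2] and is now a theorem [3, 4]. With an interacting defect between free leads there are Landauer type formulae [5], and linear response has been proved at weak coupling [6]. For interacting leads there are exact results for special impurities in Luttinger liquids [7]. In addition, generalized hydrodynamics [8] gives predictions for clean integrable wires [9] and for integrable or slowly varying impurities [10, 11].

Here we let both the wire and the defect interact arbitrarily, and derive from the microscopic dynamics that

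$$
G=\beta\,{\rm Re}\,\langle \hat q_+,T\hat q_+\rangle ,\qquad 0\le G\le G_B=\beta\,\|\hat q_+\|^2 .
$$

On the left stands the Kubo conductance. The vector $\hat q_+$ is the right moving part of the charge, weighted with the square root of the velocity, and depends only on the clean wire. The operator $T$ describes the transmission of wave packets through the defect. For clean wires, movable defects and wires with vanishing Drude weight we prove that the zero frequency limit exists. For a general defect we do not prove this, and the formula then holds for each limit point.

## 1. Ballistic modes for impurity systems

The Landauer formula requires carriers with definite velocities. In [1] they were supplied by the thermodynamic Bethe ansatz. We use instead the Hilbert space of extensive conserved charges, which exists for any chain. Doyon [12] proved that large scale correlations project onto this space, and obtained linearised Euler equations for local densities. His statements use a Banach limit, since the existence of the ordinary limit was not known. The free hopping chain was worked out completely in [13]. We first establish the ordinary limit for conserved densities in general, and then add the defect.

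Each site $x\in\mathbb Z$ carries the same finite dimensional Hilbert space. We write $\mathfrak A$ for the $C^*$-algebra of the chain, $\mathfrak A_I$ for that of a region $I$, and $a_x$ for the translate of $a$. *Local* means finitely supported. The wire has the Hamiltonian $H=\sum_xh_x$ with $h=h^*\in\mathfrak A_{[0,r]}$, and the defect is any local $W=W^*$. A chemical potential may be absorbed in $h$. Fermions with even interactions are included through the Jordan–Wigner transformation.

Let $\tau^W_t$ be the dynamics generated by $\delta^W=i[H+W,\,\cdot\,]$, and let $\omega^W$ be its unique KMS state [14] at inverse temperature $0<\beta<\infty$. We drop the superscript when $W=0$. The connected correlation

$$
\langle a,b\rangle_W=\omega^W(a^*b)-\omega^W(a^*)\,\omega^W(b)
$$

makes $\mathfrak A$, modulo null vectors, a dense subspace of a Hilbert space $\mathcal H^W$. On this space $\tau_t^W=e^{itL}$ is a unitary group. We write $\|a\|_W$ for the Hilbert space norm and $\|a\|$ for the operator norm. Positive constants $C,\mu$ may change from line to line.

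We use four known facts.

**(F1)** [14, 15] For $a\in\mathfrak A_{[-m,m]}$ the function $\zeta\mapsto\tau_\zeta(a)$ is entire. On each disc $|\zeta|\le s$ one has $\|\tau_\zeta(a)\|\le C^{m+1}\|a\|$, and $\tau_\zeta(a)$ lies within $C^{m+1}\epsilon_n\|a\|$ of $\mathfrak A_{[-m-n,m+n]}$. Here $C$ and $\epsilon_n$ do not depend on $a$ or $m$, and $\epsilon_n$ decays faster than any exponential.

**(F2)** [14, 16] The state $\omega$ is translation invariant. For $a\in\mathfrak A_{(-\infty,0]}$ and $b\in\mathfrak A_{[n,\infty)}$ one has $|\langle a,b\rangle_0|\le C\|a\|\|b\|e^{-\mu n}$.

**(F3)** [17] There is a $v_{LR}>0$ such that $\|[\tau_t(a_x),b]\|\le Ce^{-\mu(|x|-v_{LR}|t|)}$ for any fixed local $a,b$.

**(F4)** [18, section 5.4] Let $\Gamma_\zeta$ solve $\partial_\zeta\Gamma_\zeta=i\Gamma_\zeta\tau_\zeta(W)$ with $\Gamma_0=1$. It is the infinite volume limit of $e^{i\zeta(H+W)}e^{-i\zeta H}$. Then $\tau^W_\zeta=\Gamma_\zeta\tau_\zeta(\cdot)\Gamma_\zeta^{-1}$ and

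$$
\omega^W(a)=\frac{\omega(a\,\Gamma_{i\beta})}{\omega(\Gamma_{i\beta})}=\frac{\omega(\Gamma_{i\beta/2}^*\,a\,\Gamma_{i\beta/2})}{\omega(\Gamma_{i\beta})}. \tag{1.1}
$$

Let $a^{(n)}\in\mathfrak A_{[-n,n]}$ be the normalized partial trace of $a$. We denote by $\mathfrak L$ the $*$-algebra of those $a$ for which $\|a-a^{(n)}\|$ decays faster than any exponential. It contains the inverses of its invertible elements. Applying (F1) to the differences $a^{(n+1)}-a^{(n)}$ shows that $\tau_\zeta$ preserves $\mathfrak L$, and that $\|\tau_\zeta(a-a^{(n)})\|$ also decays faster than any exponential. Truncating each factor of the Dyson series gives $\Gamma_\zeta\in\mathfrak L$, uniformly for bounded $\zeta$. Hence $\tau^W_\zeta$ preserves $\mathfrak L$ as well.

The KMS condition gives the standard inequality

$$
\omega(y^*b^*b\,y)\le\|\tau_{-i\beta/2}(y)\|^2\,\omega(b^*b),\qquad y\in\mathfrak L,\ b\in\mathfrak A. \tag{1.2}
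$$

Taking $y=\Gamma_{i\beta/2}^{\pm1}$ and using (1.1), we obtain

$$
C^{-1}\omega\le\omega^W\le C\omega,\qquad C^{-1}\|a\|_0\le\|a\|_W\le C\|a\|_0 . \tag{1.3}
$$

The second relation follows from the first because $\|a\|_W^2$ is the minimum of $\omega^W((a-c)^*(a-c))$ over $c\in\mathbb C$.

### 1.1 The wire as a one-particle problem

We treat an observable of the clean wire as a single particle, whose position is the left end of its support. End points of operators are familiar from operator spreading at infinite temperature [19]. At finite temperature we define them by a quantum version of Gordin's martingale decomposition [20]. Let $E_x$ be the orthogonal projection in $\mathcal H=\mathcal H^0$ onto the closure of $\mathfrak A_{[x,\infty)}$.

To compute $E_0$ we use the defect

$$
W_c=-\sum_{-r\le x<0}h_x ,
$$

which cuts the wire between the sites $-1$ and $0$. In this subsection $\Gamma$, $\tau'$ and $\omega'$ refer to $W_c$. By uniqueness $\omega'=\omega_l\otimes\omega_r$ is a product of KMS states of the two halves. By (1.1),

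$$
\omega(a)=\omega'(aF),\qquad F=\omega(\Gamma_{i\beta})\,\Gamma_{i\beta}^{-1}\in\mathfrak L .
$$

The positive unital map $\mathbb E=\omega_l\otimes{\rm id}:\mathfrak A\to\mathfrak A_{[0,\infty)}$ preserves $\mathfrak L$ and commutes there with $\tau'_\zeta$.

The element $\mathbb E(F)$ is invertible, by an argument like one in [15]. Indeed, $\tau'_{-i\beta/2}(F)$ is a positive multiple of $(\Gamma_{i\beta/2}^{-1})^*\Gamma_{i\beta/2}^{-1}$. Therefore $N=\mathbb E(\tau'_{-i\beta/2}F)$ is bounded below by a positive number, and $\mathbb E(F)^{-1}=\tau'_{i\beta/2}(N^{-1})\in\mathfrak L$.

For $b,y\in\mathfrak A_{[0,\infty)}$ and any $a$ we have $\omega(b^*a)=\omega_r(b^*\mathbb E(aF))$ and $\omega(b^*y)=\omega_r(b^*y\,\mathbb E(F))$. Comparing the two gives

$$
E_0\,a=\mathbb E(aF)\,\mathbb E(F)^{-1}. \tag{1.4}
$$

In particular every $E_x$ preserves $\mathfrak L$.

Now let $a\in\mathfrak A_{(-\infty,-n]}$ with $n\ge1$ and $\omega(a)=0$. For a state $\psi$ of the right half put $F_\psi=({\rm id}\otimes\psi)(F)$. Then

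$$
\psi(\mathbb E(aF))=\omega'(aF_\psi)=\omega(aF_\psi F^{-1}).
$$

The element $F_\psi F^{-1}$ belongs to $\mathfrak L$ uniformly in $\psi$. We truncate it to $[-n/2,n/2]$ and apply (F2), which bounds the last expression by $C\|a\|e^{-\mu n}$. The norm of an element is at most twice the supremum of the moduli of its expectation values, so (1.4) yields

$$
\|E_0a\|_0\le C\|a\|e^{-\mu n},\qquad a\in\mathfrak A_{(-\infty,-n]} . \tag{1.5}
$$

Thus $E_x\to0$ strongly for $x\to+\infty$, while clearly $E_x\to1$ for $x\to-\infty$. The orthogonal projections $\Pi_x=E_x-E_{x+1}$ therefore add up to the identity. Let $\mathcal V=\Pi_0\mathcal H$ and let $\Sigma$ be the unit translation. Then

$$
a(k)=\sum_xe^{-ikx}\,\Sigma^{-x}\Pi_xa
$$

defines a unitary map from $\mathcal H$ onto $L^2([-\pi,\pi],dk/2\pi;\mathcal V)$, which turns $\Sigma$ into multiplication by $e^{-ik}$.

For $a\in\mathfrak L$ we have $\|\Pi_xa\|_0\le Ce^{-\mu|x|}$. For $x<0$ this follows by truncation, and for $x>0$ by truncation and (1.5). Hence $a(k)$ is smooth, and

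$$
\langle a(k),b(k)\rangle=\sum_xe^{-ikx}\langle a_x,b\rangle_0,\qquad a,b\in\mathfrak L. \tag{1.6}
$$

We abbreviate $[a]=a(0)$. The set $\Pi_0\mathfrak L\subset\mathfrak L$ is dense in $\mathcal V$, and its elements satisfy $[a]=a$. Moreover $[a^{(n)}]\to[a]$, because the bound on $\|\Pi_xa^{(n)}\|_0$ is uniform in $n$. So the vectors $[a]$ with local $a$ are dense in $\mathcal V$. By (1.6) at $k=0$, the space $\mathcal V$ is exactly the Hilbert space of extensive observables of [12].

Next we show that the particle hops over short distances only. Take $|t|\le1$ and $a\in\mathfrak A_{[0,\infty)}$ with $\omega(a)=0$. The element $b=\tau'_t(a)$ lies again in $\mathfrak A_{[0,\infty)}$. By (1.3) and the invariance of $\omega'$, it satisfies $\omega(b^*b)\le C\|a\|_0^2$. Since $\tau_t(a)=\Gamma_t^*b\,\Gamma_t$,

$$
\tau_t(a)-\Gamma_t^{(n)*}b\,\Gamma_t^{(n)}=(\Gamma_t-\Gamma_t^{(n)})^*b\,\Gamma_t+\Gamma_t^{(n)*}b\,(\Gamma_t-\Gamma_t^{(n)}).
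$$

The term subtracted on the left lies in $\mathfrak A_{[-n,\infty)}$. By (1.2), the right hand side has $\mathcal H$-norm at most $Ce^{-n}\|a\|_0$. We conclude that

$$
\|(1-E_{-n})\,\tau_t\,E_0\|\le Ce^{-n},\qquad|t|\le1 . \tag{1.7}
$$

Unlike (F3), this is a bound in the operator norm on $\mathcal H$, uniform over observables of any size.

Together with its adjoint, (1.7) gives $\|\Pi_x\tau_t\Pi_0\|\le Ce^{-|x|}$. Since $\tau_t$ commutes with $\Sigma$, it acts as

$$
(\tau_ta)(k)=U_t(k)\,a(k),\qquad U_t(k)=\sum_xe^{-ikx}\,\Sigma^{-x}\Pi_x\tau_t\Pi_0 .
$$

The series converges uniformly for $|t|\le1$ and is analytic in $k$ in operator norm. Larger times are obtained by taking products. Unitarity and the group law hold for almost every $k$, hence by continuity for every $k$. Uniform convergence gives strong continuity in $t$. We have shown:

*The equilibrium two-point functions of the wire are those of one particle with internal space $\mathcal V$, whose evolution $U_t(k)$ is norm analytic in the momentum.*

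### 1.2 The velocity operator

The extensive conserved charges form the subspace $\mathcal Q\subset\mathcal V$ of vectors fixed by all $U_t(0)$. Let $P$ be the projection onto it. The following averaging argument is of the kind used for quantum Zeno dynamics [21].

Since $\mathcal V$ is separable, the generator of $U_t(0)$ has countably many eigenvalues. We choose $s\in(0,1]$ such that none of the nonzero ones lies in $(2\pi/s)\mathbb Z$, and expand

$$
U_s(k)=Z+kZ'+O(k^2).
$$

The fixed space of $Z$ is then $\mathcal Q$. Unitarity gives $Z^*Z'+Z'^*Z=0$, so that

$$
A=(is)^{-1}PZ'P
$$

is a bounded self-adjoint operator on $\mathcal Q$.

For $\xi\in\mathcal Q$ put $\xi_m=e^{ikmsA}\xi$ and $\sigma_m=(1-P)Z'\xi_m$. Then $\xi_{m+1}-U_s(k)\xi_m=-k\sigma_m+O(k^2)$, and telescoping gives

$$
U_s(k)^{-n}\xi_n-\xi=-k\sum_{m=0}^{n-1}U_s(k)^{-m-1}\sigma_m+O(nk^2). \tag{1.8}
$$

Suppose $n|k|\le\Lambda$. All $\sigma_m$ then lie in one compact subset of $\mathcal Q^\perp$, independent of $k$. By the mean ergodic theorem, $\|M^{-1}\sum_{l=0}^{M-1}Z^{-l}\sigma\|\le\varepsilon_M$ for all $\sigma$ in this set, with $\varepsilon_M\to0$.

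Split the sum in (1.8) into blocks of length $M$. In a block starting at $m$, take out the unitary factor $U_s(k)^{-m-1}$, and replace $U_s(k)^{-l}\sigma_{m+l}$ by $Z^{-l}\sigma_m$. Each replacement costs $O(M|k|)$. Including the last incomplete block, the norm of (1.8) is at most

$$
\Lambda\varepsilon_M+C(1+\Lambda)M|k| .
$$

We let first $k\to0$ and then $M\to\infty$. A remaining time shorter than $s$ changes a vector of $\mathcal Q$ by $O(k)$. Negative times are treated in the same way with $U_s(k)^{-1}$. Therefore

$$
\lim_{\lambda\to\infty}U_{\lambda t}(\kappa/\lambda)\,\xi=e^{i\kappa tA}\xi,\qquad\xi\in\mathcal Q,\quad\kappa,t\in\mathbb R . \tag{1.9}
$$

In particular $A$ does not depend on $s$.

We call a local $b=b^*$ a *conserved density* if $\delta b=j^b_0-j^b_1$ for a local self-adjoint current $j^b$. In momentum space this reads

$$
(U_t(k)-1)\,b(k)=(1-e^{-ik})\int_0^tdt'\,U_{t'}(k)\,j^b(k).
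$$

At $k=0$ we see that $[b]\in\mathcal Q$. Setting $t=s$, differentiating at $k=0$ and applying $P$ gives

$$
A[b]=P[j^b]. \tag{1.10}
$$

Combining (1.6) and (1.9), we arrive at the first result.

*In every finite range chain at positive temperature, the flux Jacobian (1.10) extends to a bounded self-adjoint operator $A$ on the space of all extensive conserved charges. For any local $a$ and any conserved density $b$ the Euler limit exists, and*

$$
\lim_{t\to\infty}\sum_xe^{-i\kappa x/t}\langle\tau_t(a_x),b\rangle_0=\langle P[a],e^{-i\kappa A}[b]\rangle . \tag{1.11}
$$

The spectral subspaces $\mathcal Q_+$ and $\mathcal Q_-$, on which $A>0$ and $A<0$, consist of the right and left movers.

### 1.3 Wave packets

To study scattering we need wave packets of width $\lambda\to\infty$. These are smeared fluctuation operators [22]. Let $I_\lambda:\mathcal H\to L^2(\mathbb R;\mathcal V)$ be the isometry for which $I_\lambda X$ has the Fourier transform $\lambda^{-1/2}X(\kappa/\lambda)$ on $|\kappa|\le\pi\lambda$ and zero elsewhere. We say that a family $X_\lambda\in\mathfrak A$ is a packet with profile $\phi$, and write $X_\lambda\sim\phi$, if $I_\lambda X_\lambda\to\phi$. Every $\phi$ is a profile, since $\mathfrak A$ is dense in $\mathcal H$ and the ranges of the $I_\lambda$ increase to a dense subspace.

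For $a\in\mathfrak L$ and piecewise continuous $f$ of compact support,

$$
\lambda^{-1/2}\sum_xf(x/\lambda)\,a_x\sim f\,[a]. \tag{1.12}
$$

Indeed, the Riemann sums $\lambda^{-1}\sum_xf(x/\lambda)e^{-i\kappa x/\lambda}$, restricted to $|\kappa|\le\pi\lambda$, converge pointwise to the Fourier transform of $f$. Their norms converge by Parseval's identity, so they converge in $L^2$. Finally $a(\kappa/\lambda)\to[a]$ boundedly.

If $X_\lambda\sim\phi$, dominated convergence and (1.9) give

$$
\tau_sX_\lambda\sim U_s(0)\phi,\qquad\text{and}\qquad\tau_{\lambda t}X_\lambda\sim e^{tA\partial_x}\phi\quad\text{for }\phi\in L^2(\mathbb R;\mathcal Q). \tag{1.13}
$$

We now switch on an arbitrary defect $W$. For $X_\lambda\sim\phi$ and $Y_\lambda\sim\chi$ we claim

$$
\langle X_\lambda,Y_\lambda\rangle_W\to\langle\phi,\chi\rangle, \tag{1.14}
$$

$$
\tau^W_{t_\lambda}X_\lambda-\tau_{t_\lambda}X_\lambda\sim0\quad\text{if }\phi=0\text{ on }[-\ell,\ell]\text{ and }|t_\lambda|\le\frac{\lambda\ell}{2v_{LR}} . \tag{1.15}
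$$

By (1.3), the form $\langle\cdot,\cdot\rangle_W$ and the maps $\tau^W_t$ are bounded with respect to $\|\cdot\|_0$, uniformly in $t$. It therefore suffices to prove both claims for packets (1.12) with local $a$ and with $f$ supported away from the origin, respectively outside $[-\ell,\ell]$.

For (1.14), let $|x|,|y|\ge n$. Truncating $\Gamma_{i\beta}$ in (1.1) to $[-n/2,n/2]$ and applying (F2) on either side of this interval gives

$$
|\langle a_x,b_y\rangle_W-\langle a_x,b_y\rangle_0|\le Ce^{-\mu n}.
$$

Here $n$ is proportional to $\lambda$ and only $O(\lambda^2)$ terms occur. Thus (1.14) follows from the case $W=0$, where it holds because $I_\lambda$ is an isometry.

For (1.15), Duhamel's formula bounds $\|\tau_t^W(a_x)-\tau_t(a_x)\|$ by $|t|\sup_{|t'|\le|t|}\|[W,\tau_{t'}(a_x)]\|$. By (F3) this is exponentially small in $\lambda$ for the relevant $x$ and $t$.

### 1.4 Reflection and transmission

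The propagation of packets in the presence of the defect is described by

$$
K_\lambda(z)=\int_0^\infty dt\,e^{-zt}\,\tau^W_{-\lambda t}=(z+i\lambda L)^{-1},\qquad z>0 .
$$

We call a sequence $\lambda_n\to\infty$ *admissible* if the limits

$$
\langle\phi,K(z)\chi\rangle:=\lim_n\,\langle X_{\lambda_n},K_{\lambda_n}(z)Y_{\lambda_n}\rangle_W \tag{1.16}
$$

exist for all $z>0$ and all packets $X_\lambda\sim\phi$, $Y_\lambda\sim\chi$. By (1.14) and $\|K_\lambda\|\le1/z$, they depend only on the profiles and define a bounded operator $K(z)$.

Every sequence tending to infinity has an admissible subsequence. This follows by a diagonal argument, since $L^2(\mathbb R;\mathcal V)$ is separable and $\|\partial_zK_\lambda\|\le z^{-2}$. We fix an admissible sequence and a value of $z$, and derive three properties of $K=K(z)$.

First, $K_\lambda+K_\lambda^*=2zK_\lambda^*K_\lambda$. Together with the Schwarz inequality in (1.16) for $\phi=K\chi$, this gives

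$$
\lim_nz\|K_{\lambda_n}Y_{\lambda_n}\|_W^2={\rm Re}\,\langle\chi,K\chi\rangle\ \ge\ z\|K\chi\|^2 . \tag{1.17}
$$

Second, the spectral theorem gives $\|K_\lambda(\tau^W_s-1)\|\le s/\lambda$, and the same for $K_\lambda^*$. By (1.13) and (1.15), $K$ and $K^*$ therefore annihilate $(U_s(0)-1)\phi$ whenever $\phi$ vanishes near the origin. With $s$ as in section 1.2, these vectors are dense in $L^2(\mathbb R;\mathcal Q^\perp)$. Hence

$$
K=PKP. \tag{1.18}
$$

Third, let $\phi\in C_c^\infty(\mathbb R\setminus\{0\})\otimes\mathcal Q$ and $\chi\in L^2(\mathbb R;\mathcal Q)$. We apply the identity

$$
K_\lambda^*\,(1-e^{-zt}\tau^W_{\lambda t})=\int_0^tdt'\,e^{-zt'}\tau^W_{\lambda t'}
$$

to $X_\lambda\sim\phi$ and pair the result with $Y_\lambda\sim\chi$. For small $t$, the relations (1.13)–(1.15) give

$$
\langle K\chi,\phi-e^{-zt}e^{tA\partial_x}\phi\rangle=\int_0^tdt'\,e^{-zt'}\langle\chi,e^{t'A\partial_x}\phi\rangle .
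$$

Dividing by $t$ and letting $t\to0$, we find that in the weak sense

$$
(z+A\partial_x)K\chi=\chi\qquad\text{on }\mathbb R\setminus\{0\}. \tag{1.19}
$$

These properties force $K$ to have scattering form. This is an instance of Shtraus's description of generalized resolvents [23], and we give a direct proof. Let $K_0=(z+A\partial_x)^{-1}$ on $L^2(\mathbb R;\mathcal Q)$. For $\xi\in\mathcal Q_+\oplus\mathcal Q_-$ we define profiles $\gamma_{\rm out}\xi$ and $\gamma_{\rm in}\xi$ through their Fourier transforms,

$$
\gamma_{\rm out}\xi:\ \frac{|A|^{1/2}}{z+i\kappa A}\,\xi,\qquad\qquad\gamma_{\rm in}\xi:\ \frac{|A|^{1/2}}{z-i\kappa A}\,\xi .
$$

At the spectral value $v$ of $A$ both have the shape $|v|^{-1/2}e^{-z|x/v|}$. The first lives on the half line $xv>0$ and moves away from the defect. The second lives on $xv<0$ and moves towards it. Directly from the definitions,

$$
\gamma_{\rm out}^*\gamma_{\rm out}=\gamma_{\rm in}^*\gamma_{\rm in}=\frac1{2z},\qquad\gamma_{\rm out}^*\gamma_{\rm in}=0,\qquad(1-2zK_0^*)\gamma_{\rm out}=-\gamma_{\rm in}. \tag{1.20}
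$$

By (1.19), the difference $w=K\chi-K_0\chi$ solves $(z+A\partial_x)w=0$ on both half lines. Its component in $\ker A$ therefore vanishes. Its component in the spectral subspace $|A|>\epsilon$ equals $e^{-zx/A}w_\pm$ for $\pm x>0$, and square integrability forces $w_\pm\in\mathcal Q_\pm$. This component thus lies in the range of $\gamma_{\rm out}$, which is closed by (1.20). Letting $\epsilon\to0$ gives $w=\gamma_{\rm out}\xi'$ for a unique $\xi'$, depending linearly on $\chi$.

Put $\xi=\gamma_{\rm in}^*\chi$. Using ${\rm Re}\langle\chi,K_0\chi\rangle=z\|K_0\chi\|^2$ and (1.20), we compute

$$
\begin{aligned}
{\rm Re}\langle\chi,K\chi\rangle-z\|K\chi\|^2&={\rm Re}\langle\chi,(1-2zK_0^*)\gamma_{\rm out}\xi'\rangle-\tfrac12\|\xi'\|^2\\
&=\tfrac12\|\xi\|^2-\tfrac12\|\xi+\xi'\|^2 .
\end{aligned}\tag{1.21}
$$

By (1.17) this is non-negative. In particular $\xi=0$ implies $\xi'=0$. Since $\gamma_{\rm in}^*$ is onto, $S\xi=\xi+\xi'$ defines a linear operator of norm at most one. This is the second result.

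*Along every admissible sequence, the defect acts on the ballistic modes through a contraction $S=S(z)$ on $\mathcal Q_+\oplus\mathcal Q_-$:*

$$
K=K_0+\gamma_{\rm out}(S-1)\gamma_{\rm in}^*,\qquad S=\begin{pmatrix}T&\tilde R\\ R&\tilde T\end{pmatrix},\qquad\|S\|\le1 . \tag{1.22}
$$

The blocks $T,\tilde T$ describe transmission from the left and from the right, and $R,\tilde R$ describe reflection. From (1.20) one finds $S=4z^2\gamma_{\rm out}^*K\gamma_{\rm in}$. So $S$ is determined by sending in a packet and measuring its overlap with an outgoing one, without reference to any current. For $W=0$, (1.13) gives $K=K_0$ and $S=1$ along every sequence.

## 2. Conductance through an arbitrary impurity

For a local self-adjoint current $J$ we define the Kubo conductance at switching rate $\eta>0$ by

$$
G[J](\eta)=\beta\,{\rm Re}\int_0^\infty dt\,e^{-\eta t}\langle\tau^W_tJ,J\rangle_W=\beta\eta\,\|(\eta+iL)^{-1}J\|_W^2 . \tag{2.1}
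$$

The linear response to a bias $Ve^{\eta t}$ is the same expression with the Kubo–Mori product. That replacement multiplies the symmetrized spectral measure of $J$ by $\tanh(\beta\nu/2)/(\beta\nu/2)$. It changes (2.1) by at most $\beta^3\eta\|J\|^2/12$, so the two versions have the same limit points for $\eta\to0$.

The second form of (2.1) shows that $\sqrt{G[J](\eta)}$ is a seminorm in $J$. It also shows that time derivatives of local operators do not contribute:

$$
G[\delta^WB](\eta)\le\beta\eta\|B\|^2 . \tag{2.2}
$$

Let $a,b$ be conserved densities of the clean wire. The rate of change of $\sum_{x<0}a_x+\sum_{x\ge0}b_x$ is the local operator

$$
J_{a,b}=j^b_0-j^a_0+i\Big[W,\ \sum_{x<0}a_x+\sum_{x\ge0}b_x\Big].
$$

We write $\hat a=|A|^{1/2}[a]=\hat a_++\hat a_-$ with $\hat a_\pm\in\mathcal Q_\pm$, and similarly for $b$. The parts which move towards and away from the defect are

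$$
\xi_{\rm in}=\hat a_++\hat b_-,\qquad\xi_{\rm out}=\hat a_-+\hat b_+ .
$$

To evaluate (2.1) for $J=J_{a,b}$, take a real $g\in C_c^\infty(\mathbb R)$ which equals one near the origin. With the step function $\Theta$, (1.12) gives

$$
X_\lambda=\lambda^{-1/2}\Big(\sum_{x<0}g(x/\lambda)a_x+\sum_{x\ge0}g(x/\lambda)b_x\Big)\ \sim\ \phi=g\,\big(\Theta(-x)[a]+\Theta(x)[b]\big).
$$

We use the continuity equations and sum by parts. Replacing difference quotients of $g$ by $g'$ costs $O(\lambda^{-1/2})$ in operator norm, so

$$
Y_\lambda:=(z+\lambda\delta^W)X_\lambda-\lambda^{1/2}J\ \sim\ z\phi+g'\big(\Theta(-x)[j^a]+\Theta(x)[j^b]\big).
$$

By (1.18) only the projection of this profile onto $\mathcal Q$ matters. By (1.10) that projection is $\chi=z\phi+A\phi'$, where $\phi'$ is the derivative away from the origin.

The definition of $Y_\lambda$ says that $\lambda^{1/2}K_\lambda J=X_\lambda-K_\lambda Y_\lambda$ in $\mathcal H^W$. Therefore

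$$
G[J](z/\lambda)=\beta z\,\|X_\lambda-K_\lambda Y_\lambda\|_W^2 .
$$

Along an admissible sequence, (1.14), (1.16) and (1.17) turn this into

$$
\lim_nG[J](z/\lambda_n)=\beta z\|\phi-K\chi\|^2+\beta\big({\rm Re}\langle\chi,K\chi\rangle-z\|K\chi\|^2\big). \tag{2.3}
$$

It remains to insert (1.22). Since $\phi$ jumps by $[b]-[a]$ at the origin, the distribution $(z+A\partial_x)\phi$ equals $\chi$ plus a point mass of weight $A([b]-[a])$. Taking Fourier transforms, and noting that ${\rm sgn}(A)(\hat b-\hat a)=\xi_{\rm out}-\xi_{\rm in}$, we get

$$
\phi=K_0\chi+\gamma_{\rm out}(\xi_{\rm out}-\xi_{\rm in}).
$$

Next we compute $\gamma_{\rm in}^*\chi$. At a spectral value $v>0$,

$$
\int_{-\infty}^0dx\,v^{-1/2}e^{zx/v}(z\phi+v\phi')=v^{1/2}\phi(0^-).
$$

For $v<0$ the corresponding integral over $x>0$ is $|v|^{1/2}\phi(0^+)$. Thus $\gamma_{\rm in}^*\chi=\xi_{\rm in}$, and $\phi-K\chi=\gamma_{\rm out}(\xi_{\rm out}-S\xi_{\rm in})$. With (1.20) and (1.21), equation (2.3) becomes

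$$
\begin{aligned}
\lim_nG[J_{a,b}](z/\lambda_n)&=\frac\beta2\|\xi_{\rm out}-S\xi_{\rm in}\|^2+\frac\beta2\big(\|\xi_{\rm in}\|^2-\|S\xi_{\rm in}\|^2\big)\\
&=\frac\beta2\big(\|\xi_{\rm in}\|^2+\|\xi_{\rm out}\|^2\big)-\beta\,{\rm Re}\langle\xi_{\rm out},S\xi_{\rm in}\rangle .
\end{aligned}\tag{2.4}
$$

Both terms in the first line are non-negative. We have not assumed that the defect conserves $a$ or $b$.

### 2.1 The Landauer formula

We now let $q$ be one of the following:

- a one-site charge density with $[h,\sum_xq_x]=[W,\sum_xq_x]=0$;
- the energy density $h$;
- a real linear combination of these.

In each case $q$ is a conserved density with current $j^q=-i[W_c,\sum_{x\ge0}q_x]$. The current through the defect is

$$
J=J_{0,q}=i\Big[W-W_c,\ \sum_{x\ge0}q_x\Big],
$$

and we write $G(\eta)=G[J](\eta)$. Three special cases of (2.4) supply what we need.

For $W=0$ we have $S=1$ along every sequence. So the DC conductance of the clean wire exists and equals

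$$
G_B=\frac\beta2\,\|\hat q_+-\hat q_-\|^2=\frac\beta2\,\langle[q],|A|\,[q]\rangle . \tag{2.5}
$$

This proves, in the regularization (2.1), the operator form of the Drude self-weight formula which Doyon and Spohn [9] derived from hydrodynamics.

For $W=W_c$ the current $J$ vanishes. Both terms in the first line of (2.4) must then be zero, which gives

$$
\|\hat q_+\|^2=\|\hat q_-\|^2=G_B/\beta . \tag{2.6}
$$

This is a property of the clean wire alone. It is a version of Bloch's theorem on the absence of equilibrium currents [24].

For general $W$, the operator $J_{q,q}$ is zero for a charge and equals $-\delta^WW$ for the energy. By (2.2) its conductance tends to zero, and (2.4) with $\xi_{\rm in}=\xi_{\rm out}=\hat q$ gives $S\hat q=\hat q$. In components,

$$
T\hat q_++\tilde R\hat q_-=\hat q_+,\qquad R\hat q_++\tilde T\hat q_-=\hat q_- . \tag{2.7}
$$

These relations replace the one-particle unitarity relation $|R|^2+|T|^2=1$.

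We now apply (2.4) to $J=J_{0,q}$, for which $\xi_{\rm in}=\hat q_-$ and $\xi_{\rm out}=\hat q_+$, and use (2.6) and (2.7). We do the same for $J_{q,0}=J_{q,q}-J$, which has the same limit by the seminorm property. This gives the central result.

*For every finite range wire, every local defect conserving $q$, every $0<\beta<\infty$, every admissible sequence and every $z>0$, the Kubo conductance converges to the Landauer expression*

$$
\lim_nG(z/\lambda_n)=\beta\,{\rm Re}\langle\hat q_+,T\hat q_+\rangle=\beta\,{\rm Re}\langle\hat q_-,\tilde T\hat q_-\rangle=G_B-\beta\,{\rm Re}\langle\hat q_+,\tilde R\hat q_-\rangle . \tag{2.8}
$$

*Every limit point of $G(\eta)$ for $\eta\to0$ is of this form.*

For the last statement take $z=1$ and an admissible subsequence of $\lambda_n=1/\eta_n$. For the energy there is no condition on the defect, and the thermal conductance is $\beta G$. The two directions of transmission give the same result even when parity and time reversal are broken.

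### 2.2 Bounds and special defects

#### 2.2.1 The bulk conductance as an upper bound

The susceptibility of the wire is $C_q=\|[q]\|^2$. Its Drude weight is $D=\|P[j^q]\|^2$, which by (1.10) equals $\|A[q]\|^2$. From $\|T\|\le1$, (2.5), (2.6), (2.8) and the Schwarz inequality we obtain, for every defect,

$$
\limsup_{\eta\to0}G(\eta)\le G_B\le\frac\beta2\sqrt{C_qD},\qquad\qquad\beta D\le2\|A\|\,G_B . \tag{2.9}
$$

The last inequality follows from $A^2\le\|A\|\,|A|$.

Thus no local modification raises the conductance of a wire, however strongly it interacts. A limit point equals $G_B$ exactly when $T\hat q_+=\hat q_+$. Moreover $G_B>0$ if and only if $D>0$, so Mazur bounds on the Drude weight [25] imply a positive bulk conductance. If $D=0$, the DC limit exists and vanishes for every defect.

#### 2.2.2 Transparent defects

We call a defect *movable* if there is a local unitary $u$ with $u(H+W)u^*=H+W_1$, where $W_1$ is the translate of $W$. This is the lattice notion of a topological defect [26]. An interacting example is the integrable impurity of the Heisenberg chain obtained by a real shift of the spectral parameter at one site [27]. There $u$ is the unitary $\check R$-matrix, which exchanges neighbouring inhomogeneities by the Yang–Baxter equation.

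Choose $m$ so large that $j^q_{-m}$ is supported to the left of $u$, and $W$ commutes with $q_x$ for all $x<-m$. Then

$$
\delta^W\sum_{-m\le x<0}q_x=j^q_{-m}-J+J_{q,q}.
$$

So $J$ and $j^q_{-m}$ differ by the time derivative of a local operator.

The unitary $u_{n-1}\cdots u_1u_0$ maps $H+W$ to $H+W_n$ and commutes with $j^q_{-m}$. Hence $G[j^q_{-m}](\eta)$ is the same for the defects $W$ and $W_n$. For $n\to\infty$ the dynamics and the state with defect $W_n$ converge on each element of $\mathfrak A$ to those of the clean wire, by (F2), (F3) and (1.1). By dominated convergence, $G[j^q_{-m}](\eta)$ equals its value in the clean wire. With (2.2) and (2.5) we conclude that

$$
\lim_{\eta\to0}G(\eta)=G_B\qquad\text{for every movable defect conserving }q. \tag{2.10}
$$

So the first bound in (2.9) is attained by non-trivial defects in interacting wires.

#### 2.2.3 Junctions of different wires

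Consider $n$ wires with one-site charge densities $q^{(i)}$ and bulk conductances $G_B^{(i)}$. We stack them into a single chain and take $W=W_c+W'$, where $W'$ is supported on $x\ge0$ and conserves the total charge. The left halves decouple, and the right halves form an arbitrary star junction.

Let $J_i$ be the current into wire $i$. For $b=\sum_iV_iq^{(i)}$ we have $J_{0,b}=\sum_iV_iJ_i$. The symmetric part of the conductance matrix is defined by $G[J_{0,b}](\eta)=\sum_{ij}G_{ij}(\eta)V_iV_j$. By (2.4) and $\|S\|\le1$, every limit point of this quadratic form is at most

$$
\frac\beta2\big(\|\hat b_+\|+\|\hat b_-\|\big)^2\le\beta\|\hat b\|^2=2\sum_iG_B^{(i)}V_i^2 .
$$

The equality follows from (2.5), because currents in different clean wires are uncorrelated. Since $\sum_iJ_i=0$, we may shift all $V_i$ by a constant. Hence

$$
\limsup_{\eta\to0}\sum_{ij}G_{ij}(\eta)V_iV_j\le2\min_{c\in\mathbb R}\sum_iG_B^{(i)}(V_i-c)^2 . \tag{2.11}
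$$

For two wires with non-zero bulk conductances, and for $n$ identical wires, this reads respectively

$$
\limsup_{\eta\to0}G_{11}\le\frac{2G_B^{(1)}G_B^{(2)}}{G_B^{(1)}+G_B^{(2)}},\qquad\qquad\limsup_{\eta\to0}G_{11}\le\frac{2(n-1)}{n}\,G_B .
$$

The harmonic mean, and the value $4/3$ for $n=3$, are known from fixed points of Luttinger liquid junctions [28]. For conformal interfaces, the harmonic mean bound is derived in [29] from the contractivity of a $2\times2$ overlap matrix. Equation (2.11) establishes these bounds for arbitrary finite range wires at all positive temperatures, without conformal invariance.

#### 2.2.4 Free Fermions and Bethe ansatz wires

This subsection compares (2.8) with earlier formulae and is not used in any proof.

For the hopping chain, the number conserving part of $\mathcal Q$ is $L^2(n(1-n)\,dp/2\pi)$, where $n$ is the Fermi function, and $A$ is the group velocity [13]. A quadratic defect transmits a disturbance of $n(p)$ with the one-particle probability $|T(E)|^2$. Inserting this for $T$ in (2.8) gives

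$$
G=\frac\beta{2\pi}\int dE\;n(E)\,(1-n(E))\,|T(E)|^2 ,
$$

which is the value established in [3, 4]. Our operator $T$ thus generalizes the transmission probability. The two terms in the first line of (2.4) become the familiar contributions $|T|^4$ and $|T|^2|R|^2$ to the equilibrium noise.

Formally inserting $E=m\cosh\theta$, and counting particles and anti-particles, we get

$$
G=\frac{\beta m}{2\pi}\int_0^\infty d\theta\,\frac{\sinh\theta\;|T(\theta)|^2}{1+\cosh(\beta m\cosh\theta)} .
$$

This differs from the Landauer expression of [1] by the velocity factor $\tanh\theta$ in the integrand. That factor becomes one in the massless limit, where the comparison in [1] was made.

For an interacting integrable wire, generalized hydrodynamics [8, 9] predicts that $A$ is multiplication by the effective velocity. If one accepts this identification, which we have not proved, (2.5) becomes the expression of [9],

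$$
G_B=\frac\beta2\sum_i\int d\theta\;\rho_i^r\,(1-n_i)\,|v_i^{\rm eff}|\,(q_i^{\rm dr})^2 .
$$

Here $\rho^r_i$ is the density of occupied states, $n_i$ the filling fraction and $q_i^{\rm dr}$ the dressed charge. The bounds (2.9) and (2.11) and the value (2.10) can then be evaluated by the thermodynamic Bethe ansatz.

## 3. Conclusions and open problems

*The agreement between the Kubo and the Landauer description found in [1] holds, in the form (2.8), for all finite range quantum wires, all local defects and all positive temperatures.*

The particles of the free theory are replaced by extensive conserved charges, their velocities by the operator $A$, and their scattering probabilities by the contraction $S$. The step which makes this possible is the propagation bound (1.7). It also yields the existence of the Euler limit (1.11) for conserved densities, which had been left open in [12].

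Hübner [11] has argued that in the nonlinear hydrodynamics of interacting models the incoming state need not determine the outgoing one. Equation (1.22) shows that for linear perturbations of a thermal state it does, along any admissible sequence.

Several problems remain open. We have not shown that $S$ is independent of the admissible sequence, which would give the existence of the DC limit for every defect. We also have no closed form for $T$ when an interacting wire contains a defect which both reflects and transmits. Our order of limits is that of the Kubo formula, with the bias sent to zero before the switching rate, so steady states at finite bias are not covered. Finally, facts (F1)–(F3) are lattice statements, and a direct treatment of interacting continuum field theories would need a substitute for them.
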